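\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The stable range of rectangular Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every partition $\rho$ and every $n$, we find the exact value of $d$ from which the Kronecker
coefficient of $(nd-|\rho|,\rho)$ and two rectangles $(d^n)$ is constant. We also list, for each $n$,
the Schur powers of $\fsl_n$ that contain no invariant.
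\end{abstract}

\maketitle

\section{Introduction}

Given three partitions of the same integer, the Kronecker coefficient $k_{\lambda,\mu,\nu}$ is the
multiplicity of the Specht module $[\nu]$ in $[\lambda]\otimes[\mu]$. The case where two of the partitions
are the same rectangle arises in geometric complexity theory \cite{blmw}. For a partition $\rho$, put
$$k_\rho(d,n)=k_{(nd-|\rho|,\rho),(d^n),(d^n)},\qquad k_\rho(n)=\dim S_\rho(\fsl_n)^{GL_n},$$
the first number being zero when $(nd-|\rho|,\rho)$ is not a partition. Manivel \cite[Theorem 1 and Remark 1]{man}
proved that $k_\rho(d,n)$ is symmetric and non decreasing in $d$ and $n$, and that it equals $k_\rho(n)$
for $d\ge|\rho|$, and even for $2d\ge|\rho|+\rho_1$. Ikenmeyer and Panova \cite{ip} called the set of
pairs $(n,d)$ where equality holds the $1$-stable range of $\rho$. They tabulated examples, and they found the six
partitions for which $k_\rho(n)$ vanishes for all $n$. The stabilization is an instance of the general
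phenomenon established in \cite{ss}, for which Pelletier \cite{pel} computed explicit bounds in the directions
that correspond here to $n=1,2$.

We determine the stable range completely. When $k_\rho(n)\ne0$, let $d_n(\rho)$ be the least $d$ such that
$k_\rho(d,n)=k_\rho(n)$. Put $N=n^2-1$ and
$$\sigma=(\rho_2,\ldots,\rho_{2n-1}),\qquad \tau=(\rho_{2n},\ldots,\rho_N),\qquad
w_n(\rho)=\rho_1+\half|\sigma|.$$
We write $\om_i$ for the column $(1^i)$, so that a partition is the sum of its columns. The dual
$\rho^*$ is obtained by replacing each $\om_i$ with $\om_{N-i}$. Since $\fsl_n$ is self-dual, $k_{\rho^*}(n)=k_\rho(n)$.

\begin{theo}\label{main}
Let $n\ge3$, and let $\rho$ be a non empty partition of length $\ell(\rho)<N$.
\begin{enumerate}
\item We have $k_\rho(n)=0$ if and only if $\rho$ or $\rho^*$ is
\begin{itemize}
\item a column $(1^m)$, where $m$ is not a sum of distinct elements of $\{3,5,\ldots,2n-1\}$;
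\item one of $(2,1)$, $(3,1)$, $(2,1^{N-2})$;
\item or, for $n=3$, one of $(5,1)$, $(4,1^6)$.
\end{itemize}
\item If $k_\rho(n)\ne0$, then
$$d_n(\rho)=\lfloor w_n(\rho)\rfloor,$$
except in the following three cases.
\begin{enumerate}
\item If $\rho=(1^m)$, then $d_n(\rho)$ is the largest $j$ such that $2j-1$ occurs in some expression of $m$
as a sum of distinct elements of $\{3,5,\ldots,2n-1\}$.
\item If $\rho=(m,1)$, or $\rho=(m,m)$ with $m$ odd, then $d_n(\rho)=\lfloor w_n(\rho)\rfloor-1$.
\item If $\rho$ is not a column, $\rho_2=\rho_{2n-1}$ and $k_\tau(n-1)=0$, then $d_n(\rho)=w_n(\rho)-1$, unless $n=3$ and
$\rho=\om_6+l\om_7$ with $l$ even, in which case $d_3(\rho)=w_3(\rho)-2$.
\end{enumerate}
\end{enumerate}
\end{theo}

Some comments on the statement may help. The condition $k_\tau(n-1)=0$ is made explicit by part (1)
if $n\ge4$, and for $n=3$ it says that $\tau$ has an odd part. The hypotheses lose nothing. All the coefficients
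vanish if $\ell(\rho)>N$, a column of length $N$ just shifts $d$ by $n$, and for $n=2$ one always has
$d_2(\rho)=w_2(\rho)$ (see \S\ref{poles}; this case goes back to \cite{man2}).

For $\ell(\rho)\le2n-1$, the number $w_n(\rho)$ is Manivel's bound $(|\rho|+\rho_1)/2$, and the theorem
says that it can be rounded down and tells exactly when it is then optimal. For longer partitions the true
threshold is smaller: it never exceeds $n\rho_1$, while $(|\rho|+\rho_1)/2$ can be close to $n^2\rho_1/2$.
Part (1) extends the classification of \cite{ip} from $n=\infty$ to each finite $n$.

The proof starts from two ideas in \cite{man}: inverting one matrix of a tuple (\S3.4 there), and
summing Kronecker coefficients over the partitions inside a rectangle (\S2 there). The upper bound on $d_n(\rho)$ is
a one-parameter subgroup estimate, of the kind used in \cite{pel,res}. The main work is the lower bound.
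For this we compute the last jumps of the sequence $k_\rho(d,n)$ in terms of $GL_{n-1}$, and, as in \cite{ip},
we cut partitions into columns.

\section{Proof of the theorem}

\subsection{Pole orders}\label{poles}
Let $E=\CC\oplus V$, with $\dim V=r=n-1$, and put
$$H=GL(V),\qquad W=V\oplus V^\vee,\qquad \fh=\fsl(V),\qquad \fg=\End(V)=\CC\oplus\fh .$$
The dimension of $\fh$ is $M=r^2-1$, which is also the number of entries of $\tau$.

A polynomial map in matrices $X_1,X_2,\ldots\in\End(E)$ will be said to have \emph{weight} $\rho$ if it is
homogeneous of degree $\rho_i$ in $X_i$, and is unchanged when a combination of $\mathrm{Id},X_1,\ldots,X_{i-1}$ is added
to $X_i$. Let $R_\rho$ be the space of conjugation invariant polynomials of weight $\rho$. By the Cauchy
formula, $\dim R_\rho=k_\rho(n)$. Modulo the identity, a matrix can be written uniquely as
$$X=\begin{pmatrix}x&u\\ v&Z\end{pmatrix},\qquad Z\in\fh .$$
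We give degree $1$ to $x$, degree $\half$ to the entries of $u$ and $v$, and degree $0$ to those of $Z$.
We denote by $\deg f$ the resulting degree of $f\in R_\rho$.

\begin{lemm}\label{filt}
For $f\ne0$ the degree $\deg f$ is an integer, and $k_\rho(d,n)$ is the dimension of the space of $f\in R_\rho$ with $\deg f\le d$.
\end{lemm}

\begin{proof}
By Schur-Weyl duality, $k_\rho(d,n)$ is the dimension of the space of polynomials $\Phi(X_0,X_1,\ldots)$ of
multidegree $(nd-|\rho|,\rho)$ that are invariant under left and right multiplication by $SL_n$, and under
adding to $X_i$ a combination of the previous matrices. Such a polynomial satisfies
$$\Phi=\det(X_0)^d f(X_0^{-1}X_1,X_0^{-1}X_2,\ldots),\qquad f=\Phi(\mathrm{Id},\cdot)\in R_\rho .$$
Conversely, any $f\in R_\rho$ defines in this way a rational function with the required invariance. It is a
polynomial exactly when $f(X_0^{-1}X_1,\ldots)$ has a pole of order at most $d$ along $\det X_0=0$.

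The matrices of rank $n-1$ form a dense orbit in this hypersurface, and the line of matrices $D_t=\diag(t,1,\ldots,1)$
meets it transversally at $t=0$. So the order of the pole is the degree in $t$ of $f(D_tX_1,D_tX_2,\ldots)$.
Now conjugate $D_tX_i$ to $D_t^{1/2}X_iD_t^{1/2}$. This shows that the order is $\deg f$, because passing to the
representative with $Z\in\fh$ changes $x$ only by a term of degree zero.
\end{proof}

Thus $d_n(\rho)$ is the largest degree of an element of $R_\rho$. As $R_\rho$ is a subspace of
$S_\rho(\CC\oplus W\oplus\fh)$, where the three summands have degrees $1,\half,0$, we get $d_n(\rho)\le w_n(\rho)$.
For $n=2$ equality holds, since $(2d-|\rho|,\rho)$ is a partition only for $d\ge w_2(\rho)$.
Also $R_{\rho+\om_N}$ is the product of $R_\rho$ with the determinant of $X_1,\ldots,X_N$ in $\End(E)/\CC\,\mathrm{Id}$,
which has degree $n$.

We write $w=w_n(\rho)$ and define the \emph{defect} $\delta(\rho)=w-d_n(\rho)\ge0$, with $\delta(\rho)=\infty$ if $k_\rho(n)=0$.
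Degrees add under multiplication, hence
\begin{equation}\label{sub}
\delta(\rho+\rho')\le\delta(\rho)+\delta(\rho').
\end{equation}

\begin{lemm}\label{mono}
If $k_\rho(n-1)\ne0$, then $d_n(\rho)\ge d_{n-1}(\rho)$.
\end{lemm}

\begin{proof}
The polynomials in a given number of matrices form a sum of spaces $U_{\alpha\beta}\otimes S_\alpha E\otimes S_\beta E^\vee$,
where $U_{\alpha\beta}$ does not depend on $E$. An invariant is a sum $f=\sum m_\alpha\otimes\mathrm{Id}_{S_\alpha E}$.
Replacing the $X_i$ by $D_tX_i$ replaces $\mathrm{Id}_{S_\alpha E}$ by $S_\alpha(D_t)$, so $\deg f$ is the largest $\alpha_1$ with $m_\alpha\ne0$.

Take an invariant of weight $\rho$ for matrices of size $n-1$. Compose it with the deletion of the last row and column,
and average over the unitary group $U(n)$. The result belongs to $R_\rho$. Each $m_\alpha$ has been multiplied by
$\dim S_\alpha\CC^{n-1}/\dim S_\alpha\CC^n\ne0$, so the degree is the same.
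\end{proof}

From now on $n\ge3$ and $0<\ell(\rho)<N$.

\subsection{The last jumps}
We compute in the representation ring of $H$, and write $\la P,Q\ra$ for the bilinear extension of
$\dim\mathrm{Hom}_H(P,Q)$. All Schur powers of $W$ and $\fh$ are self-dual, and $\det W$ is trivial.
Let $A_i$ be the component of degree $w-i/2$ of $S_\rho(\CC\oplus W\oplus\fh)$. Define integers $J(d)$ by
$$\sum_d J(d)t^d=\Big\la 1,\ \sum_i t^{w-i/2}A_i\cdot\sum_k(-t^{-1/2})^k\Lambda^kW\Big\ra .$$

\begin{prop}\label{jump}
Let $j$ be the length of the shortest column of $\rho$, and let $d$ be an integer such that
\begin{itemize}
\item[(i)] $n(d-1)\ge|\rho|+\rho_1-j$;
\item[(ii)] either $d>w-1$, or $d=w-1$ and $j<4n-4$.
\end{itemize}
Then $k_\rho(d,n)-k_\rho(d-1,n)=J(d)$.
\end{prop}

\begin{proof}
Let $F$ be a second space of dimension $n$. Consider the virtual $GL(E)\times GL(F)$-module
$$P=s_\rho[E\otimes F-1]=\sum_k(-1)^kS_{\rho/(1^k)}(E\otimes F),$$
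and let $\kappa(\alpha)$ be the multiplicity of $S_\alpha E\otimes S_\alpha F$ in $P$.
The Jacobi-Trudi determinant of the sequence $(m,\rho)$ expands as $\sum_k(-1)^kh_{m+k}s_{\rho/(1^k)}$ \cite[I.5]{mcd}.
It is the Schur function $s_{(m,\rho)}$ if $m\ge\rho_1$, and it has two equal rows if $\rho_1-j\le m<\rho_1$.
By (i), for $d'=d$ or $d-1$, the number $k_\rho(d',n)$ is therefore the multiplicity of
$S_{(d'^n)}E\otimes S_{(d'^n)}F$ in $Sym(E\otimes F)\otimes P$. The Littlewood-Richardson coefficient
$c^{(d'^n)}_{\alpha,\beta}$ is $1$ if $\alpha$ and $\beta$ are complementary in the rectangle, and $0$ otherwise.
So the Cauchy formula gives $k_\rho(d',n)=\sum_{\alpha\subset(d'^n)}\kappa(\alpha)$, and
\begin{equation}\label{diff}
k_\rho(d,n)-k_\rho(d-1,n)=\sum_{\alpha_1=d}\kappa(\alpha).
\end{equation}

Now specialize to $E=t^{1/2}+V$ and $F=t^{1/2}+V^\vee$. Then $E\otimes F-1=t+t^{1/2}W+\fh$, so that $P=\sum t^{w-i/2}A_i$.
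Expanding the numerator of the Weyl character formula along one row, we get
$$S_\alpha E\cdot\sum_k(-t^{-1/2})^k\Lambda^kV=\sum_{i=1}^n(-1)^{i-1}t^{(\alpha_i-i+1)/2}S_{\alpha^{(i)}}V,$$
where $\alpha^{(i)}=(\alpha_1+1,\ldots,\alpha_{i-1}+1,\alpha_{i+1},\ldots,\alpha_n)$, and likewise for $S_\beta F$.
The constituents $S_\alpha E\otimes S_\beta F$ of $P$ have $|\alpha|=|\beta|$. For them, $\alpha^{(i)}=\beta^{(i')}$
implies that the sets $\{\alpha_k-k\}$ and $\{\beta_k-k\}$ coincide, so that $\alpha=\beta$ and $i=i'$. Taking $H$-invariants, we obtain
$$J(d)=\sum_{i=1}^n\ \sum_{\alpha_i=d+i-1}\kappa(\alpha).$$

In view of \eqref{diff}, it remains to see that $\kappa(\alpha)=0$ when $\alpha_2\ge d+1$. If $\kappa(\alpha)\ne0$, then
$S_\alpha E\otimes S_\alpha F$ occurs in $S_\mu(E\otimes F)$ for some $\mu\subset\rho$. Give degree $\half$ to one, and then to two,
basis vectors in each of $E$ and $F$, and degree $0$ to the others. Comparing top degrees yields
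$$\alpha_1\le w,\qquad \alpha_1+\alpha_2\le\rho_1+\cdots+\rho_4+\half(\rho_5+\cdots+\rho_{4n-4}).$$
A column of length $i$ contributes $\min(i,\frac{i+4}2,2n)$ to the last bound, and $\min(i+1,2n)$ to $2w$.
The first contribution never exceeds the second, and it is smaller if $i<4n-4$.
Hence (ii) rules out $\alpha_2\ge d+1$.
\end{proof}

To use condition (i), introduce the additive function $\phi(\rho)=nw-|\rho|-\rho_1$. We have
$$\phi(\om_i)=\half(n-2)(i+1)\quad(i\le2n-1),\qquad \phi(\om_i)=N-i\quad(i\ge2n-1),$$
and these values are at least $1$ for $i<N$. Condition (i) reads
$$n(w-d+1)\le\phi(\rho)+j=nw_n(\om_j)-1+\phi(\rho-\om_j).$$
Note that $|\sigma|$ has the parity of the number of columns of even length at most $2n-2$. It follows that (i) holds
\begin{itemize}
\item for $d=w$, when $|\sigma|$ is even and $\rho\ne(1)$;
\item for $d=w-\half$, when $|\sigma|$ is odd and $\rho\ne(1,1),(2,1)$;
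\item for $d=w-1$, when $|\sigma|$ is even and either $j\ge2n-1$ or $\phi(\rho)\ge2n-1$.
\end{itemize}
(In the second case, if $j=1$ then $\rho-\om_1$ contains an even column and is not $\om_2$, whence $\phi(\rho-\om_1)\ge\frac n2+1$.)
Moreover, if $w$ is an integer and $\phi(\rho)<2n$, then $(n(w-2)-|\rho|,\rho)$ is not a partition. Thus for $|\sigma|$ even,
\begin{equation}\label{small}
\phi(\rho)<2n\ \text{ and }\ k_\rho(n)\ne0\quad\Longrightarrow\quad\delta(\rho)\le1 .
\end{equation}

We now make the top three values of $J$ explicit. Put
$$a=\rho_1-\rho_2,\qquad b=\rho_{2n-1}-\rho_{2n},\qquad p=\rho_{2n-1},\qquad T=S_\tau\fh .$$
Let $L$ be the sum of the $S_{\tau'}\fh$ over all ways of adding one box to $\tau$ inside the rectangle $(p^M)$.
Let $K$ be the similar sum over all ways of adding two boxes, one after the other. As $\tau_M=0$, we have $L\ne0$ whenever $p>0$.
We denote by $e_i$ the standard basis vectors, and agree that a Schur power with a non dominant index is zero.
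The symbol $\chi(\cdot)$ is $1$ or $0$ as the condition holds or not. We call $\sigma$ \emph{rectangular} if its $2r$
entries are equal, possibly to zero. The \emph{balanced part} of an $H$-module is the part on which the centre acts trivially.
Only this part pairs non trivially with the Schur powers of $\fh$.

\begin{lemm}\label{values}
We have
\begin{align}
J(w)&=\la S_\sigma W,T\ra,\label{J0}\\
J(w-\half)&=\sum_{i<2r}\la S_{\sigma-e_i}W,T\fh\ra+\la S_{\sigma-e_{2r}}W,L\ra-\chi(a=0)\la S_{\sigma+e_1}W,T\ra.\label{J1}
\end{align}
If $\sigma$ is rectangular, then
\begin{align}
J(w-1)&=\la\fg,K\ra-\la1,T\ra+\chi(a\ge2)\la\fg,T\ra&&\text{for }a\ge1,\label{J2a}\\
J(w-1)&=\la1,L\ra+\la\fg,K-2L+T\ra&&\text{for }a=0.\label{J2b}
\end{align}
\end{lemm}

\begin{proof}
By the branching rules, $S_\rho(\CC\oplus W\oplus\fh)$ is the sum of the modules $S_\gamma W\otimes S_{\mu/\gamma}\fh$,
placed in degree $|\rho|-|\mu|+|\gamma|/2$, where $\rho_i\ge\mu_i\ge\rho_{i+1}$, $\gamma\subset\mu$ and $\ell(\gamma)\le2r$.
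The top degree is reached for $\mu=(\sigma,\tau)$ and $\gamma=\sigma$. A box added to $\mu$ lowers the degree by $\half$ if it lies in
the first $2r$ rows, and by $1$ otherwise. A box of the first $2r$ rows of $\mu$ that is left out of $\gamma$ lowers it by $\half$.

If $\gamma$ is the complement of $\nu$ in $(p^{2r})$, then $s_{(p^{2r},\tau)/\gamma}$ is the part of $s_\tau s_\nu$ indexed
by partitions with at most $p$ columns. To see this, transpose all the partitions and use duality for $GL_p$.
We deduce that $A_0=S_\sigma W\cdot T$ and
$$A_1=A_0W-\chi(a=0)S_{\sigma+e_1}W\cdot T+\sum_{i<2r}S_{\sigma-e_i}W\cdot T\fh+S_{\sigma-e_{2r}}W\cdot L .$$
This gives \eqref{J0} and \eqref{J1}.

Let $\sigma$ be rectangular. Then $A_0=T$ and $A_1=W(\chi(a\ge1)T+L)$. Both $S^2W$ and $\Lambda^2W$ have balanced part $\fg$,
and $\fsl(W)$ has balanced part $2\fg-1$. So the balanced part of $A_2$ is
$$\chi(a\ge2)\fg T+L+\chi(a\ge1)\big(T\fh+(2\fg-1)L\big)+\fg K .$$
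The four terms come respectively from two boxes added to the first row, one box added below row $2r$, one box added to the
first row and one left out, and two boxes left out. Substituting in
$J(w-1)=\la1,A_2-A_1W+A_0\Lambda^2W\ra$ gives \eqref{J2a} and \eqref{J2b}.
\end{proof}

\subsection{The even case}
We shall use three classical facts.
\begin{itemize}
\item The invariants of $\Lambda(\fsl_n)$ form an exterior algebra on generators of degrees $3,5,\ldots,2n-1$ (Hopf-Samelson).
\item The equivariant polynomial maps from tuples of matrices to $\End(V)$ form a ring without zero divisors. Indeed they lie
in the generic division algebra of Amitsur \cite{ami}; see \cite[Chapter 11]{pro}.
\item For irreducible modules $U,U'$ of a connected reductive group, Cartan multiplication by a non zero vector of $U'$ is
injective on $U$ (Borel-Weil).
\end{itemize}

\begin{lemm}\label{pos}
Let $r\ge2$.
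\begin{enumerate}
\item For every partition $\tau$ of length at most $M$, we have $\la\fg,S_\tau\fh\ra\ge1$, with equality if $r=2$.
\item Let $\sigma$ be a dominant weight of $GL(W)$ with $|\sigma|$ even. Then $S_\sigma W$ contains an $H$-invariant,
and it contains $\fg$ if $\sigma$ is not rectangular.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The number $\la\fg,S_\tau\fh\ra$ counts the equivariant maps of weight $\tau$ with values in $\End(V)$. Their
products are non zero, so it suffices to treat $\Lambda^i\fh$. This module contains $1$ or $\fh$ as soon as there is an invariant
in degree $i-1$, $i$ or $i+1$. The sums of distinct elements of $\{3,\ldots,2r-1\}$ run from $0$ to $M$ by steps of at most $3$,
as one sees by induction from $2r-1\le(r-1)^2+2$. This proves the inequality.

For $r=2$ we are restricting from $SL_3$ to $SO_3$. It is classical that $k_\tau(2)=1$ if $\tau_1-\tau_2$ and $\tau_2-\tau_3$ are even,
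and that $k_\tau(2)=0$ otherwise. Exactly one of $\tau$ and the dominant $\tau+e_i$ satisfies this condition, so $\la1+\fh,S_\tau\fh\ra=1$.

(2) We may assume that $\sigma_{2r}=0$. Then $\sigma$ is a sum of even columns and of pairs of odd columns. By Cartan
multiplication, it is enough to show that each of these pieces gives a module containing $\fg$. Recall that $\End(U)\supset\fg$
for any non trivial irreducible $SL(V)$-module $U$. For $0<i<r$, we have $\Lambda^{2i}W\supset\End(\Lambda^iV)$.
For $r\ge i>k\ge0$, the Clebsch-Gordan rule gives $c^{(2i-1,2k+1)}_{(i,k),(i,k)}=1$. After transposing, this says that
$S_{\om_{2i-1}+\om_{2k+1}}W\supset\End(S_{\om_i+\om_k}V)$. This is enough unless $(i,k)=(r,0)$, and then the module is $\fsl(W)\supset\fg$.
\end{proof}

The fact that every partition of even size occurs in the square of a Schur function, which is contained in (2), is known; see \cite{goy}.
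By the lemma, $\la S_\sigma W,S_\tau\fh\ra>0$ whenever $|\sigma|$ is even and $\sigma$ is not rectangular.
Proposition \ref{jump} and \eqref{J0} now give the following.

\begin{prop}\label{even}
Suppose that $|\sigma|$ is even and $\rho\ne(1)$. Then $\delta(\rho)=0$, unless $\sigma$ is rectangular and $k_\tau(r)=0$,
in which case $\delta(\rho)\ge1$.
\end{prop}

\subsection{Special shapes}\label{special}
Since $w_n(1^m)\le n$, the symmetry in $d$ and $n$ shows that $k_{(1^m)}(d,n)=k_{(1^m)}(\min(d,n))$. This is the number of ways to write
$m$ as a sum of distinct odd integers between $3$ and $2\min(d,n)-1$ (compare \cite[Corollary 2]{man} and \cite{ip}). This settles the theorem for columns.

Let $q(m)$ be the number of partitions of $m$ with parts between $2$ and $n$. Then $k_{(m)}(n)=q(m)$, and by \cite{kos}
the multiplicity of $\fsl_n$ in $S^m\fsl_n$ is $q(m-1)+\cdots+q(m-n+1)$. By the Pieri rule,
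\begin{equation}\label{rows}
k_{(m,1)}(n)=\sum_{i=1}^{n-1}q(m-i)-q(m+1),\qquad k_{m\om_1+\om_{N-1}}(n)=\sum_{i=2}^{n-1}q(m-i).
\end{equation}
In particular $k_{(m,1)}(n)=0$ for $m\le3$, while $k_{(4,1)}(3)=1$, $k_{(5,1)}(3)=0$ and $k_{(5,1)}(4)=1$.

Let $\rho=(m,1)$ with $m\ge3$, or $\rho=(m,m)$ with $m\ge3$ odd. Formula \eqref{J1} gives respectively
$$J(w-\half)=\la1,\fh\ra=0,\qquad J(w-\half)=\la S^{m-1}W,\fh\ra-\la S^{m+1}W,1\ra=1-1=0 .$$
So $\delta(\rho)\ge\frac32$. In the other direction, symmetry gives $k_\rho(d,n)\le k_\rho(d)$, so that
$d_n(\rho)>d$ whenever $k_\rho(d)=0\ne k_\rho(n)$. We have $k_{(4,1)}(2)=k_{(3,3)}(2)=k_{(5,1)}(3)=0$, and
$\tr([X_1,X_2]^3)$ is a non zero element of $R_{(3,3)}$. Hence $\delta=\frac32$ for $(4,1)$, for $(3,3)$, and for $(5,1)$ when $n\ge4$.
By Proposition \ref{even}, the partitions $(m)$ with $m\ge2$ and $(2,2)$ have defect zero. Adding them and using \eqref{sub}, we get
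$\delta=\frac32$ for all the remaining $(m,1)$ with $m\ge6$ and $(m,m)$ with $m\ge5$ odd. This settles case (b) of the theorem.

Two further families require explicit invariants. Following Rosset \cite{ros}, let $\ep_1,\ep_2,\ldots$ be anticommuting variables, and put
$$\xi=\sum_i\ep_iX_i,\qquad \theta=\tr\xi^{2n-1}.$$
For an expression $P$ of degree $k$ in $\xi$, let $\{P\}$ be the coefficient of $\ep_1\cdots\ep_k$. It is multilinear and alternating in
$X_1,\ldots,X_k$. Neither $\xi^2$ nor $\theta$ changes when scalars are added to the $X_i$. Therefore $\{\xi^{2h}\}$, $\{\theta\xi^2\}$
and the traceless part of $\{\theta\xi\}$ have weights $\om_{2h}$, $\om_{2n+1}$ and $\om_{2n}$.
In the next two proofs, rows and columns are numbered $0,\ldots,r$. We denote by $u,v,\zeta$ the upper right, lower left and lower right blocks of $\xi$,
and we put $\pi=uv$, which is an even element.

\begin{lemm}\label{three}
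Let $r\ge h_1\ge h_2\ge h_3\ge1$, with $h_1\ge2$. Then the partition $\rho=\om_{2h_1}+\om_{2h_2}+\om_{2h_3}$ has defect $\half$.
\end{lemm}

\begin{proof}
Let $f=\tr(\{\xi^{2h_1}\}\{\xi^{2h_2}\}\{\xi^{2h_3}\})$. Evaluate it at
$$X_1=E_{00},\qquad X_{2i}=E_{0i}+E_{10}+\cdots+E_{r0},\qquad X_{2i+1}=E_{i0},$$
with a matrix $Z\in\fh$ added to $X_{2h_1}$. Then $\zeta=\ep_{2h_1}Z$ and $\pi=\sum\ep_{2i}\ep_{2i+1}$.
The part of $\xi^{2h}$ that is linear in $\ep_1$ is
$$\ep_1\begin{pmatrix}0&h\pi^{h-1}u\\ -h\pi^{h-1}v&(h-1)\pi^{h-2}(\zeta vu-vu\zeta)\end{pmatrix}.$$
Indeed, the terms with a factor $u\zeta v$ cancel in pairs, because this factor anticommutes with $\ep_1$.
Let $\mathbf 1\in V$ be the vector with all entries $1$, and let $P$ be the projection on the first $h_1-1$ coordinates. For $h\le h_1$ we get
$$\{\xi^{2h}\}=h!\begin{pmatrix}0&e_h^\vee\\ -\mathbf 1&\chi(h=h_1)[P,Z]/h\end{pmatrix}.$$
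The term of $f$ linear in $Z$ is thus a non zero multiple of $y[P,Z]\mathbf 1=\tr(Z[\mathbf 1y,P])$, where $y$ is a non empty sum
of forms $e_h^\vee$. As $0<h_1-1<r$, the vector $\mathbf 1$ is not an eigenvector of $P$. So the traceless matrix $[\mathbf 1y,P]$ is not zero.
Hence $f$ has a monomial with three factors $x$, one entry of a block $Z$, and $|\rho|-4$ entries of blocks $u,v$. Its degree is $w-\half$.
\end{proof}

\begin{lemm}\label{long}
If $n\ge4$ and $m\ge1$, then $\delta(m\om_{2n}+\om_{2n+1})\le1$.
\end{lemm}

\begin{proof}
Let $C$ be the traceless part of $\{\theta\xi\}$, and let $f=\tr(\{\theta\xi^2\}C^m)$. Take for $X_2,\ldots,X_{2n-1}$ the matrices $E_{0i},E_{i0}$, and
$$X_1=\diag(x,Z_1),\qquad X_{2n}=\diag(0,Z_2),\qquad X_{2n+1}=\diag(0,Z_3),$$
with $Z_i\in\fh$. It suffices to show that the coefficient of $x^m$ in $f$ is not zero, since it comes from monomials of degree
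$m+r(m+1)=w-1$.

The terms of $\theta$ of degree $2r$ in $u,v$ form an $H$-invariant linear form in the diagonal blocks, multiplied by $\pi^r\ne0$.
They therefore reduce to $(2r+1)\ep_1x\pi^r$. It follows that $C=cx\diag(0,Z_2)$ with $c\ne0$. We may now put $x=0$ in $\{\theta\xi^2\}$ and $B=Z_2^m$.
The lower right block of $\xi^2$ is $vu+\zeta^2$, and $\zeta^2$ does not contribute. So, up to a non zero factor, we need the terms of
$\theta\cdot uBv$ of degree $2r$ in $u,v$ and $3$ in $\zeta$. Since $(u\zeta v)^2=0$, the relevant part of $\theta$ is
$$(2r+1)\big(\pi^{r-2}u\zeta^3v+(r-2)\pi^{r-3}(u\zeta v)(u\zeta^2v)\big).$$
Polarizing the identity $(uAv)^r=\det(A)\pi^r$ gives
$$\pi^{r-k}\prod_{i=1}^kuB_iv=\frac{(r-k)!}{r!}\,\pi^r\sum_{g\in\mathcal S_k}\mathrm{sgn}(g)\tr_g(B_1,\ldots,B_k),$$
where $\tr_g$ is the product of the traces along the cycles of $g$. Each of our two terms has one odd matrix, which produces the same sign $-1$.
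Since $\tr\zeta=\tr\zeta^2=0$, the result is $-(2r+1)\frac{(r-2)!}{r!}\pi^r$ times
$$\big(\tr\zeta^3\tr B-\tr(\zeta^3B)\big)+\big(2\tr(\zeta^3B)-\tr\zeta^3\tr B\big)=\tr(\zeta^3B).$$
For $Z_1=E_{12}$, $Z_2=E_{11}-E_{33}$ and $Z_3=E_{21}$, the coefficient of $\ep_1\ep_{2n}\ep_{2n+1}$ in $\zeta^3$ is $-2E_{11}-E_{22}$.
The trace of its product with $B$ is $-2\ne0$.
\end{proof}

\subsection{The odd case}

\begin{prop}\label{odd}
Suppose that $|\sigma|$ is odd, and that $\rho$ is not a column, nor of the form $(m,1)$ or $(m,m)$. Then $\delta(\rho)=\half$.
\end{prop}

\begin{proof}
By Proposition \ref{jump}, this is equivalent to $J(w-\half)>0$.

\smallskip\noindent\emph{Case $a\ge1$.} All the terms of \eqref{J1} are non negative. If $p>0$, then $L\ne0$ and $\sigma-e_{2r}$ is not
rectangular, so the middle term is positive by Lemma \ref{pos}. If $p=0$, then $\sigma\ne(1)$. Removing a box from $\sigma$ leaves a
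non rectangular weight, so the first sum is positive.

\smallskip
Now let $a=0$. By Proposition \ref{even}, a sum of columns with lengths between $2$ and $2r$ has defect zero if an even number of them have even length.
By \eqref{sub}, we may remove such a sum from $\rho$.

\smallskip\noindent\emph{Case $a=0$, $p>0$.} We may assume that $\rho$ has exactly one column of length at most $2r$, say $\om_{2h}$. Then
$$J(w-\half)=\la\Lambda^{2h-2}W\cdot\fh-S_{(2,1^{2h-2})}W,\,T\ra+\la S_{\sigma-e_{2r}}W,L\ra,$$
and the last term is positive. Write $V\otimes\Lambda^{h-1}V=Q'\oplus Q$, with $Q'=\Lambda^hV$. The balanced part of
$\Lambda^{2h-2}W\cdot\fh$ is $\End(Q'\oplus Q)-\End(\Lambda^{h-1}V)$. That of $S_{(2,1^{2h-2})}W=W\Lambda^{2h-1}W-\Lambda^{2h}W$ is
$\End(Q'\oplus Q)-\End(Q)$. The difference is $\End(Q)-\End(\Lambda^{h-1}V)$.

For $h\ge2$, the module $Q$ is the Cartan product of $V$ and $\Lambda^{h-1}V$. Cartan multiplication by $\mathrm{Id}_V$, for the group $H\times H$,
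embeds $\End(\Lambda^{h-1}V)$ in $\End(Q)$, and we are done. For $h=1$ we have $Q=0$ and $S_{\sigma-e_{2r}}W=\fsl(W)$, so
$$J(w-\half)=\la\fg,L\ra+\la\fh,L\ra-\la1,T\ra .$$
This is positive because $T\subset L\otimes\fh^\vee$ and $\la\fg,L\ra>0$.

\smallskip\noindent\emph{Case $a=p=0$.} If all the columns are even, there are at least three of them, not all of length two, and we conclude by Lemma \ref{three}.
Otherwise we may assume that $\rho=\om_i+\om_l$, with $i$ even and $l\ge3$ odd. Then $w-\half=(i+l+1)/2$. By Lemma \ref{mono}, it is enough
to reach this degree for one value $n'\le n$.
\begin{itemize}
\item If $l>i$ and $l\ge5$, take $n'=(l+1)/2$ and use the previous case.
\item If $l\le i-3$, take $n'=i/2$. Then $w_{n'}(\rho)=w-\half$, and Proposition \ref{even} applies.
\item If $(i,l)=(2,3)$, then $J(w-\half)=\la W\otimes W,\fh\ra-\la S_{(3,1)}W,1\ra=2-1$.
\item If $l=i-1$, we may take $2r=i$, so that $S_\sigma W=S_{(2,1)}W^\vee$. Then
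$$J(w-\half)=\la S_{(2,2)}W+S_{(2,1,1)}W,\fh\ra-\la S_{(2,1)}W,W\ra+\la W,W\ra .$$
The first module is $(\Lambda^2W)^{\otimes2}-\Lambda^4W$, which contains $\fg\otimes\fg$ and hence three copies of $\fh$.
The other two brackets are $4$ and $2$. So $J(w-\half)\ge1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The rectangular case}
It remains to treat the partitions $\rho$ that are not columns, for which $\sigma$ is rectangular and $k_\tau(r)=0$.
For them $\tau\ne\emptyset$, and $\delta(\rho)$ is infinite or an integer $\ge1$. Let $\tau^*$ be the complement of $\tau$ in the rectangle
$(\tau_1^M)$. Then
$$\phi(\rho)=a(n-2)+bn(n-2)+|\tau^*|.$$
For $r\ge3$ we shall use the standard decompositions
\begin{equation}\label{squares}
\Lambda^2\fh=\fh+Y+Y^\vee,\qquad S^2\fh=1+\fh+Y_1+Y_2 .
\end{equation}
Here $Y,Y_1,Y_2$ have highest weights $2e_1-e_{r-1}-e_r$, $2e_1-2e_r$ and $e_1+e_2-e_{r-1}-e_r$, and $Y_2$ is absent if $r=3$.
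For $r=2$, Lemma \ref{pos} shows that $\la\fg,L\ra$ and $\la\fg,K\ra$ are the numbers $\#L$ and $\#K$ of Schur powers in these sums.

\smallskip\noindent\emph{Case $a\ge1$.} Suppose first that $\phi(\rho)\ge2n-1$, so that Proposition \ref{jump} applies to $d=w-1$.
Since $\la1,T\ra=0$, the number \eqref{J2a} is positive if $K\ne0$ or $a\ge2$. If $K=0$ and $a=1$, then $b=0$ and $|\tau^*|=1$,
so $\phi(\rho)=n-1$, which is excluded. Hence $\delta(\rho)=1$.

Suppose now that $\phi(\rho)\le2n-2$. By \eqref{small}, we only need to decide whether $k_\rho(n)$ vanishes. We have $b=0$,
$|\tau^*|\le n$ and $\rho^*=\tau^*+a\om_{N-1}$. If $\tau^*$ has a column of length at least two, then Proposition \ref{even} or \ref{odd}
applies to $\rho^*$ and gives $k_\rho(n)\ne0$. Otherwise $\tau^*=(m)$ and $\rho=a\om_1+m\om_{N-1}$. Since $k_{(m)}(r)=0$, either $m=1$ or $m=n=3$.
The bound on $\phi(\rho)$ leaves $(a,m)=(1,1),(2,1)$, and for $n=3$ also $(3,1),(1,3)$. By \eqref{rows} and duality, $k_\rho(n)$ is non zero
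for $(a,m)=(2,1)$ and zero in the three other cases. These three are $(2,1^{N-2})$, $(4,1^6)$ and the dual of $(4,1^6)$.

\smallskip\noindent\emph{Case $a=0$, $b\ge1$.} Proposition \ref{jump} applies to $d=w-1$, and we claim that $\delta(\rho)=1$.
We have $L=T\fh$ and $K\supset T\fh^2-S_{\tau+2e_1}\fh$. So \eqref{J2b} gives
$$J(w-1)\ge\la\Xi,T\ra+\la\fg,\,T\cdot S^2\fh-S_{\tau+2e_1}\fh\ra,\qquad \Xi=\fh+\fg(\Lambda^2\fh-2\fh+1).$$
The second bracket is positive by the Pieri rule and Lemma \ref{pos}. If $r\ge3$, then \eqref{squares} gives
$\Xi=1+\fh(Y+Y^\vee)-S^2\fh$. The highest weights of $\fh,Y_1,Y_2$ each differ from that of $Y$ by a root, so these modules occur in $\fh\otimes Y$.
Thus $\Xi$ is a true module and $J(w-1)>0$.

If $r=2$, then \eqref{J2b} reads $J(w-1)=2+\#K-2\#L$. Each summand $S_{\tau'}\fh$ of $L$ gives at least two summands in $L\fh$,
except when $\tau'=(1,1,1)$. In that case $\tau=(1,1)$, and the two summands of $L$ give three and one. Hence $\#K\ge2\#L-1$ and $J(w-1)>0$.

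\smallskip\noindent\emph{Case $a=b=0$, $n=3$.} Here $\rho=m\om_6+l\om_7$, where $m+l\ge2$ and $m,l$ are not both even.
Proposition \ref{jump} applies to $d=w-1$. Boxes can be added to $\tau=(m+l,l,0)$ only in the last two rows, and we find
\begin{gather*}
\la1,L\ra=\chi(l\text{ odd}),\qquad \#L=\chi(m\ge1)+\chi(l\ge1),\\
\#K=\chi(m\ge1)+\chi(m\ge2)+\chi(l\ge2)+\chi(ml\ge1).
\end{gather*}
By \eqref{J2b}, $J(w-1)=1$ if $ml=0$, and otherwise
$$J(w-1)=\chi(l\text{ odd})+\chi(m\ge2)+\chi(l\ge2)-1 .$$
So $\delta(\rho)=1$, unless $m=1$ and $l$ is $1$ or even. If $m=1$ and $l=1,2,4$, then $\rho^*=(l+1,1)$ and $k_\rho(3)=0$.
If $m=1$ and $l\ge6$ is even, then $\delta(\rho)\ge2$. Equality holds by \eqref{sub}, because $\rho$ is the sum of $\om_6+3\om_7$ and $(l-3)\om_7$,
which both have defect one.

\smallskip\noindent\emph{Case $a=b=0$, $n\ge4$.} By induction on $n$, part (1) of the theorem applies to $\tau$, which is not a column.
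This leaves three possibilities.

First, $\tau=(m+1,1)$, so that $\rho=m\om_{2n}+\om_{2n+1}$. Then $\delta(\rho)=1$ by Lemma \ref{long}.

Second, $\tau^*=\rho^*=(m,1)$, where $m=2,3$, or $m=5$ and $n=4$. For $m=2,3$ we know that $k_\rho(n)=0$. In the last case
$k_\rho(4)=1$ and $\phi(\rho)=6$, so $\delta(\rho)=1$ by \eqref{small}.

Third, $\rho=m\om_{2n}+l\om_{N-1}$, with $m$ and $l$ odd. The invariant quadratic form on $\fh$ shows that $k_{2\om_i}(r)\ne0$, so that
$2\om_{2n}$ and $2\om_{N-1}$ have defect zero. We may thus assume that $m=l=1$. Proposition \ref{jump} applies to $d=w-1$, and
$$T=\fh^2-1,\qquad L=\fh\,\Lambda^2\fh,\qquad K=\fh\,\Lambda^3\fh+\Lambda^2\fh .$$
By \eqref{squares} we have $\fg\fh=1+3\fh+Y+Y^\vee+Y_1+Y_2$, and \eqref{J2b} becomes
$$J(w-1)=1+\big(\la\fg\fh,\Lambda^3\fh\ra+1\big)-10+2=\la\fg\fh,\Lambda^3\fh\ra-6 .$$
The last bracket is a combination of numbers $k_\mu(r)$ with non negative coefficients independent of $r$, so it is non decreasing in $r$.
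For $r=3$ we have $\Lambda^3\fh=1+\fh+Y+Y^\vee+Y_1$, and the bracket is $7$. Hence $\delta(\rho)=1$.

\smallskip
All partitions have now been examined, in \S\ref{special}, in Propositions \ref{even} and \ref{odd}, or in the four cases above.
The partitions of infinite defect that we met are exactly those of part (1), and the finite defects are those of part (2).
This proves Theorem \ref{main}. \qed

\section{Complements}

\subsection{The two-sided stable range}
Let $k_\rho$ be the value of $k_\rho(d,n)$ for large $d$ and $n$. By \cite[Corollary 1]{man}, it is the multiplicity of $[\rho]$ in the
conjugation representation on derangements. For large $n$, Theorem \ref{main}(1) gives back the result of \cite{ip} that $k_\rho$ vanishes
exactly for $(1)$, $(1^2)$, $(1^4)$, $(1^6)$, $(2,1)$ and $(3,1)$. For the other partitions, the set where $k_\rho(d,n)=k_\rho$, denoted $St(\rho)$ in
\cite{ip}, turns out to be a quadrant.

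\begin{coro}
Let $\rho\ne\emptyset$ satisfy $k_\rho\ne0$. Then $k_\rho(d,n)=k_\rho$ if and only if
$$\min(d,n)\ge\Big\lfloor\frac{|\rho|+\rho_1}2\Big\rfloor-\eta,$$
where $\eta=1$ if $\rho$ is $(m,1)$, or $(m,m)$ with $m$ odd, or $(1^m)$ with $m$ even, and $\eta=0$ otherwise.
\end{coro}

\begin{proof}
By Theorem \ref{main}, the right hand side is the value $d_\infty$ of $d_n(\rho)$ for large $n$. By symmetry, $k_\rho(d)$ is the limit of
$k_\rho(d,n)$ as $n$ grows, so $k_\rho(d)=k_\rho$ exactly when $d\ge d_\infty$. The condition is therefore necessary, since
$k_\rho(d,n)\le\min(k_\rho(d),k_\rho(n))$. Conversely, let $d,n\ge d_\infty$. Then $d\ge d_n(\rho)$ by Lemma \ref{mono}, and so $k_\rho(d,n)=k_\rho(n)=k_\rho$.
\end{proof}

\subsection{Just below the threshold}
Proposition \ref{jump} and Lemma \ref{values} also give values of $k_\rho(d,n)$ outside the stable range. The simplest instance is the following.

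\begin{coro}
Under the hypotheses of Theorem \ref{main}, suppose that $w=w_n(\rho)$ is an integer and $\rho\ne(1)$. Then
$$k_\rho(w-1,n)=k_\rho(n)-\dim\big(S_\sigma(V\oplus V^\vee)\otimes S_\tau\fsl(V)\big)^{GL(V)},\qquad V=\CC^{n-1}.$$
\end{coro}

If $\ell(\rho)\le2n-1$, the correction term is $\sum_{\ell(\beta)<n}c^\sigma_{\beta,\beta}$, as the Littlewood-Murnaghan reduction rule
would suggest (see \cite[\S4.2]{res}). For example, if $\rho=(3,1^4)$ and $n\ge3$, the last jump occurs at $d=5$ and has size one.
For $\rho=(2,1^5)$ the theorem gives $d_n(\rho)=4$ for $n\ge4$, and $d_3(\rho)=3$ by case (c). These values agree with the tables in \cite[Example 2.3]{ip}.

\subsection{A question}
Theorem \ref{main} computes the largest degree of an element of $R_\rho$. By Lemma \ref{filt}, the smallest degree is the first $d$ for which $k_\rho(d,n)>0$,
and our methods do not determine it. Can it also be described explicitly? An answer would decide the positivity of all rectangular Kronecker coefficients.

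\end{document}
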